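# Extension full subcategories and the failure of the Alexandru conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Mazorchuk proved that thick category $\mathcal O$ is extension full in the category of all modules, and that its regular blocks satisfy the weak Alexandru conjecture. We classify all extension full Serre subcategories and all Guichardet blocks of thick category $\mathcal O$. We then prove the conjecture for all linear real groups with connected Cartan subgroups, and show that it is false in general, for instance for $Sp_4(\mathbb R)$ and $SL_4(\mathbb R)$.

## 1. Introduction

Let $\mathcal C$ be a finite length abelian category of finite global dimension, with simple objects $L_\gamma$, $\gamma\in\Gamma$. For $S\subset\Gamma$, let $\mathcal C_S$ be the Serre subcategory generated by the $L_\gamma$ with $\gamma\in S$. A subcategory is *extension full* if the inclusion induces isomorphisms on all Yoneda Ext groups. We call $S$

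- *full* if $\mathcal C_S$ is extension full in $\mathcal C$;
- an *initial segment* if $\gamma\in S$, $\operatorname{pd}L_\beta=\operatorname{pd}L_\gamma-1$ and $\operatorname{Ext}^1(L_\gamma,L_\beta)\ne0$ imply $\beta\in S$;
- *closed*, when $\mathcal C$ has standard objects $\Delta_\delta$, if $\delta\in S$ and $[\Delta_\delta:L_\gamma]\neq0$ imply $\gamma\in S$.

The category is *Guichardet* if every initial segment is full. This can be checked block by block.

Let $G_{\mathbb R}$ be a connected semisimple Lie group with finite centre, maximal compact subgroup $K_{\mathbb R}$ and complexified Lie algebra $\mathfrak g$. Let $\mathcal H$ be the category of finite length Harish-Chandra modules with the generalized infinitesimal character of the trivial module. The block of the trivial module is called *principal*.

**Weak Alexandru conjecture** [Ga, (1.6)]. *The category $\mathcal H$ is Guichardet.*

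### Previous results

Fuser proved the conjecture for $Spin(n,1)$, $SU(n,1)$ and $SL_3(\mathbb R)$; see [Ga, (1.7)].

Let $\mathcal O^\infty$ be thick category $\mathcal O$, consisting of the finitely generated $\mathfrak g$-modules that are locally finite over a Borel subalgebra. Coulembier and Mazorchuk [CM3] proved the following.

- $\mathcal O^\infty$ is extension full in $\mathfrak g$-mod (Theorem 16), and $\mathcal O$ is extension full in weight modules (Theorem 9, stated earlier by Delorme).
- Regular blocks of $\mathcal O$ and $\mathcal O^\infty$ are Guichardet (Theorem 27, building on [CPS]). This gives the conjecture for complex groups (Theorem 29).
- A singular block of $\mathcal O$ for $\mathfrak{sl}_3$ is not Guichardet.

They left open the singular blocks of $\mathcal O^\infty$ and the conjecture itself. The sequel [CM4] gives sufficient conditions for blocks of $\mathcal O$ to be Guichardet, and a block that fails a weaker property too. I know of no earlier counterexample to the conjecture for $\mathcal H$.

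### New results

**Theorem A.** *Let $\mathfrak g$ be complex semisimple. For a set $S$ of highest weights, the following are equivalent:*

1. *$\mathcal O^\infty_S$ is extension full in $\mathfrak g$-mod;*
2. *$\mathcal O_S$ is extension full in weight modules;*
3. *$S$ is closed with respect to Verma modules.*

*Moreover, a block of $\mathcal O^\infty$ or of $\mathcal O$ is Guichardet if and only if its singular roots form a union, possibly empty, of irreducible components of its integral root system.*

From now on $G_{\mathbb R}$ is linear. Let $K$ be the complexification of $K_{\mathbb R}$ and put $d=\dim G_{\mathbb R}/K_{\mathbb R}$. The simple and standard objects of $\mathcal H$ are indexed by pairs $(Q,\tau)$, where $Q$ is a $K$-orbit on the flag variety and $\tau$ is an irreducible equivariant local system on $Q$.

**Theorem B.**

1. *Every closed set is full in $\mathcal H$.*
2. *We have $\operatorname{pd}L_{(Q,\tau)}\le d-\operatorname{codim}Q$, with equality if $\tau$ is trivial.*
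3. *The conjecture holds if all Cartan subgroups of $G_{\mathbb R}$ are connected.*

Part 3 covers the complex groups, $SU(p,q)$ with $p\neq q$, $Sp(p,q)$, $SL_m(\mathbb H)$ and $SO^*(2m)$.

**Theorem C.** *The weak Alexandru conjecture is false. More precisely:*

1. *For $Sp_{2n}(\mathbb R)$, $n\ge2$, there is a one-element initial segment that is not full.*
2. *For $SL_4(\mathbb R)$, the principal block is not Guichardet.*
3. *If $\mathfrak g$ is simple, a non-principal block of $\mathcal H$ is Guichardet if and only if it has just one simple object.*

**Corollary D.** *The conjecture fails for the split real form of every simply connected simple complex group not of type $A_1$, $A_2$ or $G_2$. Among the real forms of $SL_n(\mathbb C)$ and $Sp_{2n}(\mathbb C)$, it holds, up to isomorphism, exactly for*
$$SL_2(\mathbb R),\quad SL_3(\mathbb R),\quad SL_m(\mathbb H),\quad SU(p,q)\ (p\ne q),\quad Sp(p,q).$$

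The strong Alexandru conjecture implies the weak one [Ga, (1.19)], so it is false as well. We do not classify the Guichardet principal blocks in general.

The main new tool is Lemma 3, a lattice obstruction to fullness. It is related to Coulembier's theorem that a category with simple-preserving duality has at most one highest weight structure [C].

## 2. An obstruction to fullness

Let $(R,\mathfrak m)$ be a complete Noetherian local commutative $\mathbb C$-algebra with residue field $\mathbb C$. Let $A$ be a basic module-finite $R$-algebra, with primitive idempotents $e_\gamma$ and projectives $P_\gamma=Ae_\gamma$. Let $\mathcal C=A\text{-fd}$ be its category of finite-dimensional modules.

We always write $T=\Gamma\setminus S$. Put $e_T=\sum_{\gamma\in T}e_\gamma$ and $A_S=A/Ae_TA$, so that $\mathcal C_S=A_S\text{-fd}$.

Every $N\in\mathcal C$ has an injective resolution by Matlis duals of finitely generated projective right modules. These are unions of finite-dimensional modules. Hence $\operatorname{Ext}_{\mathcal C}=\operatorname{Ext}_A$ on $\mathcal C$, and for finitely generated $M$,
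$$\operatorname{Ext}^i_A(M,N)=\varinjlim_k\operatorname{Ext}^i_{\mathcal C}(M/\mathfrak m^kM,N).\tag{1}$$

**Lemma 1.** *The set $S$ is full if and only if, for each $\beta\in S$, the minimal projective $A$-resolution of $A_Se_\beta$ involves only $P_\gamma$ with $\gamma\in T$ in positive degrees. If $S$ is full and $T\subset U\subset\Gamma$, then $S\cap U$ is full for $e_UAe_U$.*

*Proof.* The condition says that $\operatorname{Ext}_A^{>0}(A_Se_\beta,N)=0$ for all $N\in\mathcal C_S$. If $S$ is full, this follows from (1) applied to $A$ and to $A_S$. Conversely, it implies that projective $A_S$-resolutions compute $\operatorname{Ext}_A(-,N)$. For the last assertion, multiply the resolutions by $e_U$. ∎

Suppose now that $A$ has finite global dimension. A *standard system* consists of finitely generated modules $\hat\Delta_\delta$, $\delta\in\Gamma$, and a unitriangular matrix $(m_{\delta\gamma})$ of non-negative integers, such that:

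- **(S1)** $P_\gamma$ surjects onto $\hat\Delta_\gamma$, and the kernel has a finite filtration whose factors are the $\hat\Delta_\delta$, $\delta\ne\gamma$, each occurring $m_{\delta\gamma}$ times.
- **(S2)** As an $R$-module, $e_\gamma\hat\Delta_\delta\cong R_\delta^{\oplus m_{\delta\gamma}}$, where $R_\delta$ is a nonzero $R$-module depending only on $\delta$.

Let $a(\delta)$ be the Krull dimension of $R_\delta$, and define closed sets using $m_{\delta\gamma}$. These axioms are a variant of those for affine highest weight categories [Kl]. The next lemma is the standard argument of [CPS].

**Lemma 2.** *Closed sets are full.*

*Proof.* Let $S$ be closed. By (S2), $\hat\Delta_\delta$ is an $A_S$-module for $\delta\in S$. For $\gamma\in T$, all factors of $P_\gamma$ have index in $T$. Descending induction therefore gives $\operatorname{Ext}^*_A(\hat\Delta_\gamma,N)=0$ for every $A_S$-module $N$.

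So the filtration of $P_\beta$ can be rearranged so that the factors indexed by $T$ form a submodule. The quotient is $A_Se_\beta$, and it follows that $\operatorname{Ext}^{>0}_A(A_Se_\beta,N)=0$. ∎

**Lemma 3.** *Let $S$ be full and $T\neq\varnothing$. Among the $\delta$ with $m_{\delta\gamma}\ne0$ for some $\gamma\in T$, let $\Sigma$ be the set of those for which $a(\delta)$ is largest. Then $|\Sigma|\le|T|$.*

*Proof.* Let $a$ be this largest value. On finitely generated $R$-modules of dimension at most $a$, let $\mu$ be the Hilbert–Samuel multiplicity in dimension $a$. It is additive, and it is positive exactly on modules of dimension $a$. Give $\mathbb Z^\Sigma$ the positive definite form
$$\langle x,y\rangle=\sum_{\delta\in\Sigma}\mu(R_\delta)x_\delta y_\delta,$$
and put $v_\beta=(m_{\delta\beta})_{\delta\in\Sigma}$. By (S1) and (S2), for $\gamma\in T$ and any $\beta$, the module $e_\gamma P_\beta$ has dimension at most $a$ and
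$$\mu(e_\gamma P_\beta)=\langle v_\gamma,v_\beta\rangle .$$

Let $\Lambda$ be the $\mathbb Z$-span of the $v_\gamma$ with $\gamma\in T$. For $\beta\in S$, take the finite resolution of Lemma 1. Multiplying it by any $e_\gamma$ with $\gamma\in T$ gives an exact complex, since $e_\gamma A_S=0$. Taking multiplicities shows that $v_\beta\in\Lambda+\Lambda^\perp$. The $v_\beta$, $\beta\in\Gamma$, span $\mathbb Z^\Sigma$ by unitriangularity. Hence $\mathbb Z^\Sigma=\Lambda\oplus\Lambda^\perp$.

Write a standard basis vector as $\varepsilon_\delta=x+y$ with $x\in\Lambda$ and $y\in\Lambda^\perp$. Then
$$0=\langle x,y\rangle=\mu(R_\delta)x_\delta(1-x_\delta)-\sum_{\eta\ne\delta}\mu(R_\eta)x_\eta^2 .$$
As $x$ is integral, this forces $x=0$ or $x=\varepsilon_\delta$. But $\varepsilon_\delta\notin\Lambda^\perp$ by the definition of $\Sigma$. Thus $\Lambda=\mathbb Z^\Sigma$, and $|\Sigma|\le|T|$. ∎

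## 3. Proof of Theorem A

By [CM3, Theorems 9 and 16], conditions 1 and 2 mean that $S$ is full in $\mathcal O^\infty$ and in $\mathcal O$, respectively. We work in one block.

For $\mathcal O$, take $R=\mathbb C$. The Verma modules form a standard system by BGG reciprocity.

For $\mathcal O^\infty$, let $R$ be the completion of $S(\mathfrak h)$ at $0$, acting through the nilpotent part of the action of the Cartan subalgebra $\mathfrak h$. This identifies $\mathcal O^\infty$ with the finite length objects of the deformed category $\mathcal O_R$. A block of $\mathcal O_R$ is the category of finitely generated modules over a module-finite $R$-algebra. By deformed BGG reciprocity, the deformed Verma modules satisfy (S1) and (S2), with $R_\delta=R$ and the same matrix as for $\mathcal O$; see [So] and [Fi, §2]. The global dimension is finite by [CM3, Corollary 17].

In both cases closed sets are full by Lemma 2. Conversely, let $S$ be full, with $T\ne\varnothing$. Since $a(\delta)$ is constant, $\Sigma$ consists of all $\delta$ for which $\Delta_\delta$ has a composition factor in $T$. In particular $\Sigma\supset T$. Lemma 3 gives $\Sigma=T$, which says that $S$ is closed.

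The categories $\mathcal O$ and $\mathcal O^\infty$ have the same initial segments [CM3, Lemma 28(ii)]. So it remains to classify the Guichardet blocks of $\mathcal O$. By [So, Theorem 11], a block depends only on its integral Weyl group and singular subgroup. We may thus assume that it is the block of a dominant integral weight $\lambda$ with dot-stabilizer $W_J$.

If $J$ is a union of components of the Dynkin diagram, the block is equivalent to a regular block for the other components. It is then Guichardet by [CM3, Theorem 27].

Conversely, suppose that the block is Guichardet. The smallest initial segment containing a weight $\nu$ consists of $\nu$ and weights of smaller projective dimension, and it is closed. So every other composition factor of $\Delta(\nu)$ has smaller projective dimension than $L(\nu)$.

Put $w=w_0w_J$, where $w_0$ and $w_J$ are the longest elements of $W$ and $W_J$. A reduced expression of $w$ gives a chain of $\ell(w)$ proper inclusions of Verma modules from $\Delta(w_0\cdot\lambda)$ to $\Delta(\lambda)$. By [CM3, Theorem 26],
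$$\operatorname{pd}L(\lambda)=2\mathbf a(w),\qquad \operatorname{pd}L(w_0\cdot\lambda)=\mathbf a(w),$$
where $\mathbf a$ is Lusztig's function. Hence $\mathbf a(w)\ge\ell(w)$.

Suppose that simple reflections $t\in J$ and $s\notin J$ do not commute. The right descent set of $w$ contains $s$ but not $t$. That of $ws$ contains $t$ but not $s$, because $w_Js(\alpha_t)$ is positive. So $w$ and $ws$ lie in the same Kazhdan–Lusztig cell. The function $\mathbf a$ is constant on cells and satisfies $\mathbf a\le\ell$ [Lu]. Therefore $\mathbf a(w)\le\ell(ws)<\ell(w)$, a contradiction. ∎

## 4. Harish-Chandra modules

### 4.1. The geometric model

Let $G\supset G_{\mathbb R}$ be a complexification, $X=G/B$, and $\tilde X=G/[B,B]$. Then $\tilde X\to X$ is a torsor under the Cartan group $H$. For $Y\subset X$, write $\tilde Y$ for its preimage.

For $Y$ open and $K$-stable, let $\mathcal H(Y)$ be the category of $K$-equivariant perverse sheaves on $\tilde Y$ whose composition factors are shifted pullbacks from $Y$. Localization gives $\mathcal H\cong\mathcal H(X)$; see [BB] and [BV, §2.2]. The module $L_\gamma$ corresponds to the pullback of $IC_\gamma$, and the trivial module to the constant sheaf. We write $\operatorname{Hom}^i(M,N)$ for $\operatorname{Hom}(M,N[i])$ in the equivariant derived category.

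We use the following standard facts about an orbit $Q$ [BB, LV].

- The inclusion $j$ of $Q$ is affine. So $j_!$ and $j_*$ are exact on perverse sheaves, and the boundary of $Q$ has pure codimension one in $\overline Q$.
- The orbit determines an involution $\theta_Q$ of $H$. The stabilizer of a point of $Q$ is an extension of an open subgroup $T_Q\subset H^{\theta_Q}$ by a connected unipotent group.
- The group $\pi_0(T_Q)$ is the component group of a Cartan subgroup of $G_{\mathbb R}$, and is an elementary abelian $2$-group.

In particular all $L_\gamma$ are Verdier self-dual. For $\delta=(Q,\tau)$, the objects $\Delta_\delta=j_!\tau$ and $\nabla_\delta=j_*\tau$ therefore have the same multiplicities $m_{\delta\gamma}=[\Delta_\delta:L_\gamma]$. Here and below we suppress pullbacks and perverse shifts.

The homotopy quotient of $\tilde Q$ by $K$ is homotopy equivalent to the torus $H/T_Q$. Denote its dimension by $a(Q)$ or $a(\delta)$. Thus $H^*_K(\tilde Q)$ is an exterior algebra on $a(Q)$ generators of degree one.

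Let $\mathcal E_\delta$ be the category of iterated self-extensions of $\tau$ on $\tilde Q$. Then
$$\mathcal E_\delta\cong R_\delta\text{-fd},\qquad R_\delta=\mathbb C[[x_1,\dots,x_{a(\delta)}]].$$
Since a torus is aspherical, $\operatorname{Hom}^i$ agrees with Yoneda Ext on $\mathcal E_\delta$. Different $\tau$ give different characters of $\pi_1(H/T_Q)$, so all $\operatorname{Hom}^i$ vanish between different $\mathcal E_\delta$ on $Q$.

The next result is in the spirit of [BGS, §3.3] and [BL].

**Proposition 4.** *If $S$ is a closed set of parameters on $Y$, then $\operatorname{Ext}^i_{\mathcal H(Y)_S}=\operatorname{Hom}^i$ for all $i$. In particular, Theorem B(1) holds.*

*Proof.* Put $\mathcal C=\mathcal H(Y)$. By the effaceability criterion [BBD, 3.1.16], it suffices to kill each $u\in\operatorname{Hom}^i(M,N)$, $i\ge1$, by a monomorphism $N\to N'$ in $\mathcal C_S$. We use induction on $|S|$ and then on $i$. The case $i=1$ holds because $\mathcal C_S$ is closed under extensions.

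Let $i\ge2$. By dévissage we may assume that $M$ is simple. It is enough to kill $u$ by an epimorphism $f:M'\to M$ in $\mathcal C_S$. Indeed, $u$ then comes from $\operatorname{Hom}^{i-1}(\ker f,N)$, and induction on $i$ applies.

Choose $\gamma=(Q,\tau)\in S$ with $\dim Q$ maximal. Then $S'=S\setminus\{\gamma\}$ is closed. The object $j^*N=j^!N$ is a local system; let $N_\gamma$ be its component in $\mathcal E_\gamma$.

Suppose that $M=L_\gamma$. For $E\in\mathcal E_\gamma$ we have $\operatorname{Hom}^i(j_!E,N)=\operatorname{Ext}^i_{\mathcal E_\gamma}(E,N_\gamma)$. So, for a suitable epimorphism $E\to\tau$, the epimorphism $j_!E\to L_\gamma$ kills $u$.

Suppose that $M\in\mathcal C_{S'}$. Then $\operatorname{Hom}^*(M,j_*N_\gamma)=0$, so $u$ lifts to $\operatorname{Hom}^i(M,F)$, where $F$ is the fibre of $N\to j_*N_\gamma$. The perverse cohomology of $F$ consists of objects $F^0,F^1\in\mathcal C_{S'}$ in degrees $0$ and $1$. By induction on $|S|$, an epimorphism $M'\to M$ in $\mathcal C_{S'}$ kills the image of the lift in $\operatorname{Hom}^{i-1}(M,F^1)$. A second one kills the resulting class in $\operatorname{Hom}^i(M',F^0)$. ∎

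### 4.2. Projective dimensions

Say that $\delta=(Q,\tau)$ *has level $k$ in* $\gamma=(Q_\gamma,\tau_\gamma)$ if $\tau$ occurs in the cohomology sheaf of $IC_\gamma|_Q$ in degree $-\dim Q-k$. Then $0\le k\le\dim Q_\gamma-\dim Q$, and $k=0$ only if $\delta=\gamma$. By parity vanishing [LV], $k\equiv\dim Q_\gamma-\dim Q \pmod 2$.

The stratification by orbits gives a spectral sequence converging to $\operatorname{Ext}^*(L_\gamma,L_{\gamma'})$, to which $Q$ contributes $\operatorname{Hom}^*(j^*L_\gamma,j^!L_{\gamma'})$. By self-duality, this contribution lies in degrees
$$k+k'+b,\qquad 0\le b\le a(Q),\tag{2}$$
where some $\delta$ on $Q$ has level $k$ in $\gamma$ and level $k'$ in $\gamma'$. The same holds in $\mathcal H(Y)$.

*Proof of Theorem B(2).* Let $Q$ be an orbit and let $u$ be the dimension of the unipotent radical of a stabilizer. Then $\dim K=\dim Q+\dim H-a(Q)+u$. Since $d=2\dim X+\dim H-\dim K$, we get
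$$d=2\operatorname{codim}Q+a(Q)+(\dim Q-u).$$
The stabilizer is solvable, so the dimension of the flag variety of $K$ lies between $u$ and $\dim Q$. Hence $2\operatorname{codim}Q+a(Q)\le d$. Every degree in (2) is therefore at most $d-\operatorname{codim}Q_\gamma$. This is the upper bound.

Ext groups in $\mathcal H$ agree with those in all $(\mathfrak g,K)$-modules, by a theorem of Casselman [BW, I.5]. Poincaré duality [KV, Ch. III] gives
$$\operatorname{Ext}^{d-i}(L,M^\vee)\cong H^i(\mathfrak g,K;L\otimes M)^*,\tag{3}$$
where $M^\vee$ is the contragredient. Let $L=L_{(Q,1)}$ and $c=\operatorname{codim}Q$. The constant section of the lowest cohomology sheaf of $IC_{(Q,1)}$ gives a nonzero element of $\operatorname{Ext}^c(\mathbb C,L)$. By (3), $\operatorname{Ext}^{d-c}(L,\mathbb C)\neq0$. ∎

A nonzero invariant in $L\otimes M$ produces a nonzero finite-dimensional submodule of $L$. So (3) with $i=0$ also shows that
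$$\text{the trivial module is the only simple module of projective dimension } d.\tag{4}$$

*Proof of Theorem B(3).* Let $Q'\subset\overline Q$ have codimension one, and consider $\operatorname{Ext}^*(L_{(Q,1)},L_{(Q',1)})$. The parameter $(Q',1)$ has level $1$ in $(Q,1)$, so $Q'$ contributes a nonzero space in degree $1$. All other contributing orbits lie in the boundary of $Q'$. For them $k,k'\ge1$ have different parity, so they contribute in degrees at least $3$. Hence
$$\operatorname{Ext}^1(L_{(Q,1)},L_{(Q',1)})\ne0.\tag{5}$$

If all Cartan subgroups are connected, all $\tau$ are trivial. By (5) and part 2, an initial segment containing $Q$ contains every such $Q'$. By induction it contains every orbit in $\overline Q$. It is therefore closed, and hence full. ∎

### 4.3. A standard system

**Proposition 5.** *We have $\mathcal H\cong A\text{-fd}$ for an algebra $A$ as in Section 2. It has a standard system with the above $m_{\delta\gamma}$ and $a(\delta)$. If $\delta$ lies on the open orbit, then $e_\delta Ae_\delta\cong R_\delta$.*

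*Proof.* Choose a finite-dimensional $K$-module $V$ sharing a $K$-type with every $L_\gamma$. The $(\mathfrak g,K)$-module $U(\mathfrak g)\otimes_{U(\mathfrak k)}V$ is projective. By Harish-Chandra's theorem, its endomorphism algebra is finite over the centre of $U(\mathfrak g)$. Complete at the trivial infinitesimal character, and let $A$ be the basic algebra of the opposite algebra. Then $\mathcal H\cong A\text{-fd}$. The global dimension is finite by Theorem B(2) and (1).

List the parameters in order of non-decreasing orbit dimension. The set $S_k$ of the first $k$ is closed. Put $A_k=A_{S_k}$. Let $\gamma$ be the $k$-th parameter and define $\hat\Delta_\gamma=A_ke_\gamma$.

On $\mathcal H_{S_k}$, the functors $N\mapsto N_\gamma$ and $N\mapsto e_\gamma N$ are exact, have kernel $\mathcal H_{S_{k-1}}$, and have fully faithful left adjoints. So both are the Serre quotient functor. This identifies $e_\gamma A_ke_\gamma$ with $R_\gamma$, and $j_!$ with $\hat\Delta_\gamma\otimes_{R_\gamma}-$. Since $j_!$ is exact, $\hat\Delta_\gamma$ is free over $R_\gamma$, with special fibre $\Delta_\gamma$. This proves (S2). Listing $\delta$ last proves the final assertion.

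Now let $\beta\in S_{k-1}$ and put $I=\ker(A_ke_\beta\to A_{k-1}e_\beta)$. By Proposition 4 and (1), for $N\in\mathcal H_{S_{k-1}}$ we have
$$\operatorname{Ext}^{>0}_{A_k}(A_{k-1}e_\beta,N)=0,\qquad \operatorname{Ext}^{*}_{A_k}(A_{k-1}e_\beta,\nabla_\gamma)=0.$$
Hence $\operatorname{Ext}^1_{A_k}(I,N)=\operatorname{Ext}^1_{A_k}(I,\nabla_\gamma)=0$ and $\dim\operatorname{Hom}(I,\nabla_\gamma)=m_{\gamma\beta}$. Also $\operatorname{Hom}(I,N)=0$, because $I$ is generated by $e_\gamma I$.

Taking $N=\nabla_\gamma/L_\gamma$ gives $\operatorname{Ext}^1_{A_k}(I,L_\gamma)=0$ and $\dim\operatorname{Hom}(I,L_\gamma)=m_{\gamma\beta}$. Thus $I$ is projective over $A_k$, and $I\cong\hat\Delta_\gamma^{\oplus m_{\gamma\beta}}$. This proves (S1). ∎

If $U$ is the set of parameters on an open set $Y$, then $\mathcal H(Y)$ is the Serre quotient $e_UAe_U\text{-fd}$ of $\mathcal H$.

## 5. Explicit counterexamples

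In this section $G_{\mathbb R}$ is split of rank $n$, and $O$ is the open orbit. Then $a(O)=n$, and $a(Q)=n-1$ for every orbit $Q$ of codimension one.

**Lemma 6.** *Let $\delta$ be a parameter on $O$. Suppose that $IC_\delta|_Y$ is the extension by zero of a rank one local system on $Z=O\cup Q'\cup Q''\subset Y$, where $Q'\ne Q''$ have codimension one. Then $\{\delta\}$ is not full in $\mathcal H(Y)$.*

*Proof.* By Proposition 4, $\operatorname{Ext}^*_{\mathcal H(Y)}(L_\delta,L_\delta)=H^*_K(\tilde Z)$. This is finite-dimensional. In the Gysin sequence
$$H^n_K(\tilde O)\to H^{n-1}_K(\tilde Q')\oplus H^{n-1}_K(\tilde Q'')\to H^{n+1}_K(\tilde Z),$$
the first two terms have dimensions $1$ and $2$. So $\operatorname{Ext}^{n+1}(L_\delta,L_\delta)\ne0$.

On the other hand, $\mathcal H(Y)_{\{\delta\}}=R'\text{-fd}$ for a quotient $R'$ of $e_\delta Ae_\delta=\mathbb C[[x_1,\dots,x_n]]$. If $\{\delta\}$ were full, $\operatorname{Ext}^*_{R'}(\mathbb C,\mathbb C)$ would be finite-dimensional. Then $R'$ would be regular, of dimension at most $n$, and $\operatorname{Ext}^{n+1}$ would vanish. ∎

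A simple root $\alpha$ is *real*, *imaginary* or *complex* for $\delta=(Q,\tau)$ according as $\theta_Q\alpha$ is $-\alpha$, $\alpha$ or neither. Call $\alpha$ *odd* if it is real and $\tau(\alpha^\vee(-1))=-1$. This means that Vogan's parity condition fails.

Let $p_\alpha$ be the $\mathbb P^1$-fibration of $X$ attached to $\alpha$. If $\alpha$ is odd, the non-empty fibres of $p_\alpha|_Q$ are copies of $\mathbb C^*$ on which $\tau$ has monodromy $-1$. So $p_{\alpha*}j_!\tau=0$. We also use the following irreducibility criterion [V1, §8.6].

**(Irr)** If every simple root $\alpha$ is odd, or complex with $\theta_Q\alpha>0$, then $\Delta_\delta$ is simple.

### Proof of Theorem C(1)

Write $\mathbb C^{2n}$ as an orthogonal sum of symplectic planes $V_i=\langle v_i^+,v_i^-\rangle$. The group $K=GL_n$ preserves the spans of the $v_i^+$ and of the $v_i^-$. Put $u_i=v_i^++v_i^-$.

The orbit $O$ contains the isotropic flag with ordered basis $u_1,\dots,u_n$. Let $Q_k^\pm$ be the orbit of the flag obtained by replacing $u_k$ with $v_k^\pm$. Its involution fixes $\epsilon_k$ and negates the other $\epsilon_i$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=2\epsilon_n$.

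The group $\{\pm1\}^n\subset K$, acting by signs on the $V_i$, fixes all these flags and meets every component of their stabilizers. Define $\delta=(O,\tau)$ and $\gamma_k^\pm=(Q_k^\pm,\tau_k)$ by
$$\tau(t)=\prod_i t_i^{\,n-i},\qquad \tau_k(t)=\prod_{i<k}t_i^{\,n-i}\prod_{i>k}t_i^{\,n-i+1}.$$
For $i>k$, the root $\alpha_i$ is odd for $\gamma_k^\pm$.

**Claim.** *$IC_{\gamma_k^\pm}$ is the extension by zero of a rank one local system on the smooth variety $Q_k^\pm\cup Q_{k-1}^\pm$, where $Q_0^\pm=\varnothing$. Likewise, $IC_\delta$ is the extension by zero of a rank one local system on $O\cup Q_n^+\cup Q_n^-$.*

For $k=1$ this is (Irr). Assume it for $k$, put $p=p_{\alpha_k}$, and consider the self-dual complex $p^*p_*IC_{\gamma_k^\pm}[1]$.

The part of $IC_{\gamma_k^\pm}$ on $Q_{k-1}^\pm$ is $\tau_{k-1}$, by the preceding step of the induction. It is killed by $p_*$, since $\alpha_k$ is odd there. The orbit $Q_k^\pm$ meets each fibre of $p$ in at most one point. So our complex is the extension by zero of a rank one local system on
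$$p^{-1}p(Q_k^\pm)=\begin{cases}Q_k^\pm\cup Q_{k+1}^\pm,&k<n,\\ O\cup Q_n^+\cup Q_n^-,&k=n.\end{cases}$$
Being self-dual, it is an intersection complex. It restricts to $\tau_k$ on $Q_k^\pm$. For $k<n$, its character on $Q_{k+1}^\pm$ is $\tau_k$ with $t_k$ and $t_{k+1}$ interchanged, which is $\tau_{k+1}$. For $k=n$, its character on $O$ is $\tau$. This proves the claim.

By Lemma 6 with $Y=X$, the set $\{\delta\}$ is not full. It remains to show that it is an initial segment.

The only parameters with a level in $\delta$ are $\delta$, of level $0$, and $\gamma_n^\pm$, of level $1$. So (2) gives $\operatorname{pd}L_\delta\le n+1$. It also shows that $\operatorname{Ext}^1(L_\delta,L_\gamma)\neq0$ forces $\gamma\in\{\delta,\gamma_n^+,\gamma_n^-\}$.

Put $Z=Q_n^\pm\cup Q_{n-1}^\pm$. Since $n\geq 2$, both orbits are non-empty, and both have $a=n-1$. The Gysin sequence reads
$$0=H^n_K(\tilde Q_n^\pm)\to H^{n-1}_K(\tilde Q_{n-1}^\pm)=\mathbb C\to H^{n+1}_K(\tilde Z)=\operatorname{Ext}^{n+1}(L_{\gamma_n^\pm},L_{\gamma_n^\pm}).$$
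Thus $\operatorname{pd}L_{\gamma_n^\pm}\ge n+1\ge\operatorname{pd}L_\delta$, and $\{\delta\}$ is an initial segment. ∎

### Proof of Theorem C(2)

Here $K=SO_4$ preserves a symmetric form $b$. Let $d_i$ be the Gram determinant of the first $i$ columns $v_1,\dots,v_i$ of an element of $SL_4$. It is a $K$-invariant function on $\tilde X$ of weight $2\omega_i$.

Let $Y$ be the open set where $d_2\ne0$ and $(d_1,d_3)\ne(0,0)$. It consists of $O$ and two orbits of codimension one, $Q'=\{d_1=0\}$ and $Q''=\{d_3=0\}$.

The square root of $d_2$ defines an equivariant rank one local system on $Y$. Its restriction $\tau$ to $O$ is non-trivial; put $\delta=(O,\tau)$. Its restriction to $Q'$ is trivial, because $d_2=-b(v_1,v_2)^2$ there. Passing to orthogonal complements of flags shows that it is also trivial on $Q''$.

Let $T=\{(O,1),(Q',1),(Q'',1)\}$. These modules have projective dimensions $d$, $d-1$, $d-1$. By (4), the complement $S$ of $T$ is an initial segment.

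Suppose that $S$ is full. By Lemma 1, $S\cap U$ is full in $\mathcal H(Y)$. By (2), in $\mathcal H(Y)$ the object $L_\delta$ has nonzero $\operatorname{Ext}^1$, in either direction, only with itself, $L_{(Q',1)}$ and $L_{(Q'',1)}$. So $\mathcal H(Y)_{\{\delta\}}$ is a direct summand of $\mathcal H(Y)_{S\cap U}$. Then $\{\delta\}$ is full, contradicting Lemma 6.

By (5), $T$ lies in the principal block. So the failure occurs in that block. ∎

## 6. Non-principal blocks

Passing to a linear cover only adds blocks to $\mathcal H$, so we may assume that $G$ is simply connected. Let $\mathcal P$ be its weight lattice.

For a simple reflection $s=s_\alpha$, let $\Theta_s$ be translation onto and out of the $s$-wall. On the Grothendieck group write $\Theta_s=1+s$. We need three standard facts.

**(W1)** [V1, §7.3] The functor $\Theta_s$ is exact, self-adjoint and preserves blocks. In particular $\operatorname{pd}\Theta_sM\le\operatorname{pd}M$. If $L$ is simple and $\Theta_sL\ne0$, then $L$ embeds in $\Theta_sL$, we have $[\Theta_sL:L]=2$, and $\Theta_s$ kills all other composition factors. The only simple module killed by every $\Theta_s$ is the trivial one.

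**(W2)** [BG] If $s$ and $t$ do not commute, then $\Theta_t$ is a direct summand of $\Theta_t\Theta_s\Theta_t$.

**(W3)** [V1, Ch. 8] Let $\delta=(Q,\tau)$, and let $\times$ denote the cross action, which preserves $a$.

- If $\alpha$ is complex, then $s[\Delta_\delta]=[\Delta_{s\times\delta}]$ and $s\times\delta\neq\delta$.
- If $\alpha$ is real, then $s[\Delta_\delta]=[\Delta_{s\times\delta}]$. Here $s\times\delta=\delta$ if $\alpha$ is odd, and $s\times\delta=(Q,\tau\otimes\alpha)$ otherwise.
- If $\alpha$ is imaginary, then $s[\Delta_\delta]+[\Delta_{s\times\delta}]$ is a sum of at most two classes $[\Delta_\eta]$, each with $a(\eta)=a(\delta)+1$.

By (W1), if $L$ is simple and $\Theta_sL\neq0$, then $[sM:L]=[M:L]$ for every class $M$.

### Proof of Theorem C(3)

A block with one simple object is trivially Guichardet. Conversely, let $\mathcal B$ be a non-principal Guichardet block, of global dimension $D$. Call a simple object of $\mathcal B$ *extremal* if its projective dimension is $D$.

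If $L$ is extremal, the complement of $\{L\}$ is an initial segment, and hence is full. Lemma 3 and Proposition 5 give:

$(*)$ Among the $\eta$ with $[\Delta_\eta:L]\ne0$, exactly one has maximal $a(\eta)$.

Choose $\delta=(Q,\tau)$ with $a(\delta)$ maximal such that $\Delta_\delta$ has an extremal composition factor. Since $\Delta_\delta$ is indecomposable, it lies in $\mathcal B$. Let $J$ be the set of simple reflections $t$ such that $\Theta_tL\ne0$ for some extremal composition factor $L$ of $\Delta_\delta$. As $\mathcal B$ is not principal, $J\ne\varnothing$. Fix $t\in J$ and such an $L$.

*Step 1: $t$ is real for $\delta$, and $t\times\delta=\delta$.* We have $[t\Delta_\delta:L]=[\Delta_\delta:L]>0$. If $t$ were imaginary, then by (W3) $L$ would occur in some $\Delta_\eta$ with $a(\eta)>a(\delta)$. So $t[\Delta_\delta]=[\Delta_{t\times\delta}]$, and $(*)$ forces $t\times\delta=\delta$. Hence $t$ is real and
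$$[\Theta_t\Delta_\delta]=2[\Delta_\delta].\tag{6}$$

*Step 2: if $s$ does not commute with $t$, then $s\in J$.* By (W1) and (W2), $L$ embeds in $\Theta_t\Theta_s\Theta_tL$. Since $\operatorname{Ext}^{D+1}$ vanishes on $\mathcal B$, the latter module has projective dimension $D$. By exactness, some composition factor $L'$ of $\Theta_tL$ satisfies $\operatorname{Ext}^D(\Theta_t\Theta_sL',-)\neq0$. Then $\Theta_sL'\ne0$, and $L'$ is extremal. Moreover $L'$ occurs in $\Theta_t\Delta_\delta$, and so in $\Delta_\delta$ by (6). Thus $s\in J$.

*Step 3: conclusion.* The Dynkin diagram is connected, so $J$ contains all simple reflections. By Step 1 all roots are real. Hence $G_{\mathbb R}$ is split, $Q$ is open, and $\tau\in\mathcal P/2\mathcal P$.

Also by Step 1, each simple root $\alpha$ is odd or lies in $2\mathcal P$. The latter happens only for the long simple root in type $C_n$, $n\geq 1$.

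If some simple root is not odd, then $G_{\mathbb R}=Sp_{2n}(\mathbb R)$ and $\tau(t)=\prod t_i^{\,n-i}$. For $n=1$ this is the trivial module. For $n\ge2$ its block is not Guichardet, by the proof of Theorem C(1). Both cases are excluded.

So every simple root is odd. By (Irr), $\Delta_\delta=L_\delta=\nabla_\delta$. As $Q$ is open, adjunction shows that $L_\delta$ has no extensions with any other simple object. Thus it is the only simple object of $\mathcal B$. ∎

The proof shows more: *a non-principal Guichardet block exists only if $G_{\mathbb R}$ is split, and it is then the block of $(O,\rho \bmod 2\mathcal P)$.*

### Proof of Corollary D

Let $G_{\mathbb R}$ be split, and label the parameter $(O,\tau)$ by $\tau+\rho\in\mathcal P/2\mathcal P$. By (W3), the cross action becomes the linear action of $W$. The parameters on $O$ in a given block form a single $W$-orbit [V2, Theorem 8.5], [BV, §2.2]. So any label outside $\{0\}\cup W\rho$ lies in a block that is not Guichardet.

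The $W$-orbits on $\mathcal P/2\mathcal P$ correspond to the conjugacy classes of elements of order at most two in the adjoint dual group, that is, to its equal rank real forms. There are at least three of these, except in types $A_1$, $A_2$ and $G_2$. This proves the first assertion. It covers $SL_n(\mathbb R)$ for $n\ge4$ and $Sp_{2n}(\mathbb R)$ for $n\ge2$.

The group $SU(p,p)$ has a Cartan subgroup
$$\{(z_1,\dots,z_p,\bar z_1^{-1},\dots,\bar z_p^{-1}):z_1\cdots z_p\in\mathbb R^\times\}.$$
The character $\operatorname{sgn}(z_1\cdots z_p)$ of its component group is non-trivial on the central element $e^{\pi i/p}$. So $\mathcal H$ contains a simple module on which the centre acts non-trivially, and hence has a non-principal block. For $p\ge2$ the group is not split, so this block is not Guichardet.

The groups $SL_2(\mathbb R)\cong SU(1,1)$ and $SL_3(\mathbb R)$ are covered by Fuser's theorem. The remaining real forms of $SL_n(\mathbb C)$ and $Sp_{2n}(\mathbb C)$ have connected Cartan subgroups, and Theorem B(3) applies. ∎
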